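\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newcommand{\h}{\hbar}
\newcommand{\N}{\mathbf{N}}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\fq}{\mathbf{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vss}{\widehat{\mathcal{O}}_{\mathrm{vir}}}
\newcommand{\fsh}{\mathcal{U}_{\hbar}(\widehat{\mathfrak{sl}}_2)}

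\begin{document}

\title[Quantum tautological bundles and the Baxter operator]{Quantum tautological bundles and the Baxter $Q$-operator via symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushkar, Smirnov and Zeitlin proved that in the quantum $K$-theory of cotangent bundles of Grassmannians, multiplication by the quantum exterior algebra of the tautological bundle is the Baxter operator of the $XXZ$ spin chain. They also found the spectrum of all quantum tautological bundles and a universal formula in $\fsh$ for the exterior powers. We give a short proof of these three statements. Both operators turn out to be multiplication by $\prod_i(1+xs_i)$ on a space of symmetric polynomials, followed by one explicit projection. The proof needs no quantum difference equation, saddle point analysis or universal $R$-matrix.
\end{abstract}

\maketitle
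\tableofcontents

\section{Introduction}

\subsection{Summary of results}
N.~Nekrasov and S.~Shatashvili \cite{NS} predicted that the $XXZ$ spin chain describes the quantum $K$-theory of the varieties $\N_{k,n}=T^*\mathbf{Gr}_{k,n}$. P.~Pushkar, A.~Smirnov and A.~Zeitlin \cite{PSZ} made this precise within A.~Okounkov's theory of quasimap counts \cite{Ok}, and proved Theorems \ref{spec}--\ref{univ} below.

Their argument has three parts. The eigenvalues come from a saddle point analysis of vertex functions. The eigenvectors come from the explicit quantum difference equation of A.~Okounkov and A.~Smirnov \cite{OS}. The universal formula comes from a trace of the factorized universal $R$-matrix. Later M.~Aganagic and A.~Okounkov \cite{AO} showed, for all Nakajima varieties, that off-shell Bethe eigenfunctions inserted as descendants reproduce relative insertions. This gives a second approach to the eigenvectors, based on stable envelopes of auxiliary quiver varieties. It leaves the other two parts in place.

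In this paper we deduce all three theorems from one polynomial identity. We identify both the $K$-theory and the spin chain with a space $\cF_k$ of symmetric polynomials in $s_1,\dots,s_k$, and proceed in three steps.
\begin{enumerate}
\item The coefficients of the vertex function obey a first order recursion. Hence the vertex kills the image of an operator $\sA-\zeta\sB$ built from the two sides of the Bethe equations (Proposition \ref{kill}).
\item By the same recursion and Liouville's theorem, elements of $\cF_k$ receive no quantum corrections (Proposition \ref{rigid}).
\item A telescoping sum reduces $\prod_i(1+xs_i)f$, for $f\in\cF_k$, to an element of $\cF_k$ modulo that image (Proposition \ref{proj}). Its terms are the terms of the universal formula.
\end{enumerate}
We quote only foundational material: the degeneration and localization formulas for quasimaps, the algebraic Bethe ansatz, and the action of $\fsh$ on classical $K$-theory.

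Several of the ideas have known sources. Step (2) is, in essence, the Grassmannian case of \cite[Theorem 1]{AO}, and the plan of proving it by rigidity in $q$ is theirs. Here the required integrality and bounds are read off from a product formula. Realizing a Hamiltonian as a multiplication operator modulo twisted shuffle commutators is an idea of B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin \cite{FJMM}, who applied it to the first Hamiltonian of toroidal $\mathfrak{gl}_1$. Spaces like $\cF_k$ and summation by parts as in step (1) belong to the theory of $q$-hypergeometric solutions of V.~Tarasov and A.~Varchenko \cite{TV}. Z.~Zhou \cite{Zh} obtained the Bethe algebra from difference relations between vertex functions. To my knowledge, the closed formula in step (3), the elementary treatment of poles in step (2), and the resulting proof are new.

\subsection{Equivariant $K$-theory of $\N_{k,n}$}
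Let $V=\C^k$, $W=\C^n$ and
$$
\N_{k,n}=\{(I,J)\in \mathrm{Hom}(W,V)\oplus\mathrm{Hom}(V,W):\ IJ=0,\ I\text{ is onto}\}/GL(V).
$$
The torus $\bT$ acts on $W$ with characters $a_1,\dots,a_n$ and scales $J$ by $\h$. If $\tb$ is the tautological bundle, then\footnote{We use quotients of $W$ so that $\cO(1)=\det\tb$ is ample and $\mathcal P$ is the polarization with which \cite{PSZ} computes.}
$$
T\N_{k,n}=\mathcal P+\h\,\mathcal P^*,\qquad \mathcal P=W^*\otimes\tb-\tb^*\otimes\tb .
$$
A fixed point is a subset $\fp=\{p_1<\dots<p_k\}$ of $\{1,\dots,n\}$, and the weights of $\tb$ there are $a_\fp=(a_{p_1},\dots,a_{p_k})$.

We work over $\cA=\mathbb Q(a_1^{1/2},\dots,a_n^{1/2},\h^{1/2})$, and extend scalars to $\cA[[z]]$ without comment. A class in $\cK_k=K_\bT(\N_{k,n})\otimes\cA$ is the same as the list of its restrictions to the fixed points. Let $\cR_k$ be the ring of symmetric Laurent polynomials over $\cA$ in the Chern roots $s=(s_1,\dots,s_k)$ of $\tb$.

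We normalize the class $\cO_\fp$ of a fixed point so that its restriction to $\fp$ is $\prod_{i\in\fp}a_i^{k-1-n/2}$. The Drinfeld generators of $\fsh$ act on $\bigoplus_k\cK_k$ as follows \cite{Vas,Nak}, in the notation of \cite{PSZ}:
\begin{equation}\label{action}
\begin{aligned}
K\cO_\fp&=\h^{n/2-k}\cO_\fp,\qquad
E_r\cO_\fp=\sum_{t\in\fp}a_t^{-r-1}\,
\frac{\prod_{j\in\fp\setminus t}(a_j-\h a_t)}{\prod_{j\notin\fp}(a_j-a_t)}\,\cO_{\fp\setminus t},\\
F_r\cO_\fp&=\h^{(n-2k-1)/2}\sum_{t\notin\fp}a_t^{1-r}\,
\frac{\prod_{j\notin\fp\cup t}(a_j-\h^{-1}a_t)}{\prod_{j\in\fp}(a_j-a_t)}\,\cO_{\fp\cup t}.
\end{aligned}
\end{equation}

\subsection{Quantum tautological bundles and Bethe equations}
Quasimap counts define a product $\circledast$ on $\cK_k[[z]]$ and a quantum tautological bundle $\hat\tau(z)$ for each $\tau\in\cR_k$. We recall both in Section \ref{qm}. The Bethe equations are
\begin{equation}\label{bethe}
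\prod_{l=1}^n\frac{s_i-a_l}{\h a_l-s_i}=z\,\h^{-n/2}\prod_{j\ne i}\frac{\h s_i-s_j}{s_i-\h s_j},\qquad i=1,\dots,k .
\end{equation}
At $z=0$, $s=a_\fp$ their Jacobian matrix is diagonal and invertible. So there is a unique solution $s_\fp(z)\in\cA[[z]]^k$ with $s_\fp(0)=a_\fp$.

\begin{Theorem}[\cite{PSZ}]\label{spec}
The operators $\hat\tau(z)\circledast$, $\tau\in\cR_k$, have a common eigenbasis indexed by the fixed points, with eigenvalues $\tau(s_\fp(z))$.
\end{Theorem}

We will write \eqref{bethe} as $\alpha_i(s)=\zeta\beta_i(s)$, where $\zeta=(-1)^n\h^{-n/2}z$ and
$$
\alpha_i(s)=\prod_{l=1}^n(s_i-a_l)\prod_{j\ne i}\frac{s_i-\h s_j}{s_i-s_j},\qquad
\beta_i(s)=\prod_{l=1}^n(s_i-\h a_l)\prod_{j\ne i}\frac{\h s_i-s_j}{s_i-s_j}.
$$

\subsection{The $XXZ$ chain and its $Q$-operator}
The space of states of the chain is the irreducible $\fsh$-module
$$
\cH=\C^2(a_1)\otimes\dots\otimes\C^2(a_n)=\bigoplus_k\cH_k ,
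$$
where $k$ counts reversed spins. It is isomorphic to $\bigoplus_k\cK_k$, and the solutions $s_\fp(z)$ give a basis of $\cH_k[[z]]$ consisting of Bethe vectors. Both facts are checked in Section \ref{chain}. Put
$$
\Lambda_x=\prod_{i=1}^k(1+xs_i)=\sum_l x^l\Lambda^l\tb .
$$
The \emph{Baxter operator} $\mathrm Q(x)$ multiplies the Bethe vector with roots $s_\fp(z)$ by $\Lambda_x(s_\fp(z))$.\footnote{By \cite[Section 5]{FH}, this operator is also the normalized trace of the $R$-matrix over an oscillator representation \cite{BLZ}. The paper \cite{PSZ} takes this equivalence from the same source, and writes the trace as $\mathcal Q_+(-x)$, with $\h$ inverted.}

\begin{Theorem}[\cite{PSZ}]\label{baxter}
The isomorphism of $\fsh$-modules $\cH\cong\bigoplus_k\cK_k$ takes $\mathrm Q(x)$ to $\hat\Lambda_x(z)\circledast$.
\end{Theorem}

\subsection{Universal formula}
Let $(m)_\h=1+\h+\dots+\h^{m-1}$ and $(m)_\h!=(1)_\h\cdots(m)_\h$.

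\begin{Theorem}[\cite{PSZ}]\label{univ}
For all $n$, $k$ and $l$,
$$
\widehat{\Lambda^l\tb}(z)\circledast=\sum_{m=0}^l c_m(z)\,F_0^m\,(\Lambda^{l-m}\tb)\,E_{-1}^m,\qquad
c_m(z)=\frac{(\h-1)^m\,\h^{m^2/2}\,K^m}{(m)_\h!\,\prod_{i=1}^m\bigl(1-(-1)^nz^{-1}\h^iK\bigr)}.
$$
\end{Theorem}

In \cite{PSZ} the power of $\h$ is printed as $\h^{m(m+1)/2}$, which amounts to rescaling $F_0$. With \eqref{action}, our power is already forced by the case $n=k=1$, where the Bethe root is $a_1(1-\h\zeta)/(1-\zeta)$.

The remaining conclusions of \cite{PSZ} follow at once. Every $\hat\tau(z)\circledast$ is a polynomial in these universal operators and the inverse of the top one. For $l=k$, the relation $\cO(1)E_{-1}=E_0\cO(1)$ gives $\widehat{\cO(1)}(z)\circledast=\sum_mc_m(z)F_0^mE_0^m\,\cO(1)$. Up to notation, this is the lattice element of the dynamical Weyl group of \cite{EV}.

\subsection{Dictionary}
The proof passes through the middle column of the following table.
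\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$XXZ$ spin chain & Symmetric polynomials & Geometry of $\N_{k,n}$\\
\hline
state $v\in\cH_k$ & $f_v\in\cF_k$ & class $[f_v]\in\cK_k$\\
\hline
Bethe equations & image of $\sA-\zeta\sB$ & descendants with zero vertex\\
\hline
$\mathrm Q(x)$ & $f\mapsto\Pi(\Lambda_xf)$ & $\hat\Lambda_x(z)\circledast$\\
\hline
\end{tabular}
\end{center}

\section{Quasimaps, quantum product and vertex functions}\label{qm}

Throughout, we use the notation
$$
\theta(s)=(s_1\cdots s_k)^{n/2},\qquad \delta(s)=\prod_{i\ne j}(1-\h s_j/s_i).
$$

\subsection{The quantum product}
The moduli spaces of quasimaps from $\mathbb P^1$ to $\N_{k,n}$, with relative or nonsingular conditions at given points, are constructed in \cite{CKM} and \cite[Sections 4 and 6]{Ok}. Let $\mathscr V$ and $\mathscr P$ be the bundles on the domain that correspond to $\tb$ and $\mathcal P$. The degree of a quasimap is $\deg\mathscr V$. The symmetrized virtual structure sheaf is
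$$
\vss=\cO_{\mathrm{vir}}\otimes\mathscr K_{\mathrm{vir}}^{1/2},\qquad
\mathscr K_{\mathrm{vir}}=\det H^\bullet(\mathscr P+\h\mathscr P^*)^{-1}.
$$
We rescale it by a fixed character so that it is the structure sheaf in degree zero, and we turn tensors into operators by the form $\chi(\,\cdot\otimes\cdot\,)$.\footnote{The extra factor $q^{\deg\mathscr P/2}$ in \cite{PSZ} only rescales $z$, and disappears at $q=1$. For odd $n$, both $\mathscr K_{\mathrm{vir}}^{1/2}$ and $\theta$ involve a square root of the fiber of $\det\mathscr V$ at a point. It is taken in localized $K$-theory: on each component of the $\bT$-fixed locus this line bundle is a character times a unipotent class.}

For $\tau$ in $\cR_k$ or in $\theta^{-1}\cR_k$, quasimaps relative to $\infty$ define
\begin{equation}\label{tauhat}
\hat\tau(z)=\sum_d z^d\,\ev_{\infty*}\bigl(\vss^{\,d}\otimes\tau(\mathscr V|_0)\bigr).
\end{equation}
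Let $\mathbf G$ be the gluing operator, that is, the count with two relative points. Quasimaps with three relative points define
$$
\gamma\circledast\gamma'=\sum_dz^d\,\ev_{1*}\bigl(\vss^{\,d}\otimes\ev_2^*(\mathbf G^{-1}\gamma)\otimes\ev_3^*(\mathbf G^{-1}\gamma')\bigr).
$$

The degeneration formula \cite[Section 6.5]{Ok} says that counts are constant in families of pointed domains, including nodal ones, and that a node can be replaced by two relative points contracted with $\mathbf G^{-1}$. In the count $\widehat{\sigma\tau}$, move $\sigma$ and $\tau$ to different points and let each point bubble off on its own component. This gives
\begin{equation}\label{mult}
\hat\sigma\circledast\hat\tau=\widehat{\sigma\tau},\qquad \sigma\in\cR_k,\quad\tau\in\theta^{-1}\cR_k .
\end{equation}

\subsection{The capping operator}\label{cap}
Let $\C_q^\times$ act on $\mathbb P^1$ with tangent weights $q^{-1}$ at $0$ and $q$ at $\infty$. The \emph{capped vertex} $\hat V^{(\tau)}$ is the $\C^\times_q$-equivariant version of \eqref{tauhat}. The \emph{bare vertex} $V^{(\tau)}$ is the same count for quasimaps nonsingular at $\infty$. All statements about the dependence of a series on $q$ refer to its coefficients at powers of $z$.

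By Serre duality, $\mathscr K_{\mathrm{vir}}^{1/2}$ in these counts equals $\det H^\bullet(\mathscr P)^{-1}\otimes\theta(\mathscr V|_0)\otimes\ev_\infty^*\theta$ up to a character. So for $\tau\in\theta^{-1}\cR_k$ the square roots at $0$ cancel. Since the relative evaluation map is proper,
\begin{equation}\label{laurent}
\hat V^{(\tau)}\in\cK_k[q^{\pm1}][[z]],\qquad \hat V^{(\tau)}\big|_{q=1}=\hat\tau\qquad(\tau\in\theta^{-1}\cR_k).
\end{equation}

Localization with respect to $\C_q^\times$ gives \cite[Sections 7.1 and 7.4]{Ok}
$$
\hat V^{(\tau)}=\Psi\,V^{(\tau)},\qquad
\Psi=1+\sum_{d>0}z^d\,(\ev\times\ev)_*\frac{\vss^{\,d}}{1-q^{-1}\mathbb L}.
$$
This pushforward is from the space of quasimaps with domain an unparametrized chain, on which $\C_q^\times$ acts trivially. The line $q^{-1}\mathbb L$ is the product of the two cotangent lines at the node joining the chain to $\infty$. Such a pushforward is rational in $q$, and its limits as $q\to0,\infty$ may be taken in the integrand \cite[Section 7.1]{Ok}. Hence
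\begin{equation}\label{psi}
\Psi|_{q=0}=1,\qquad \Psi\text{ is regular at }q=\infty .
\end{equation}
We will not need to compute $\Psi$.

\subsection{A recursion for the bare vertex}
Define $(y)_m$ for $m\in\Z$ by $(y)_0=1$ and $(y)_{m+1}=(1-q^my)(y)_m$. Fix $\fp$ and put $b=a_\fp$. For $d\in\Z_{\ge0}^k$ write $|d|=\sum d_i$ and $bq^{-d}=(b_1q^{-d_1},\dots,b_kq^{-d_k})$.

The $\bT\times\C_q^\times$-fixed quasimaps with value $\fp$ at $\infty$ are isolated. They have $\mathscr V=\bigoplus_ib_i\,\cO(d_i\cdot0)$ with $d_i\ge0$, so the weights of $\mathscr V|_0$ are $bq^{-d}$. A summand $y\,\cO(m\cdot0)$ of $\mathscr P$ adds $\sum_{r=1}^m(yq^{-r}-\h y^{-1}q^{r-1})$ to $H^\bullet(\mathscr P+\h\mathscr P^*)-T_\fp\N_{k,n}$, where $\sum_{r=1}^m$ means $-\sum_{r=m+1}^0$ if $m<0$. Each weight $w$ enters the localization formula as $(w^{1/2}-w^{-1/2})^{-1}$. The summand therefore contributes
$$
\{y\}_m=(-q^{1/2}\h^{-1/2})^m\,\frac{(\h/y)_m}{(q/y)_m},
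$$
and we recover the familiar series
$$
V^{(\tau)}\big|_\fp=\sum_{d\in\Z^k_{\ge0}}z^{|d|}\prod_{i,l}\{b_i/a_l\}_{d_i}\prod_{i\ne j}\{b_i/b_j\}_{d_i-d_j}^{-1}\ \tau(bq^{-d}).
$$

The right side also makes sense for $\tau=g/(\theta\delta)$ with $g\in\cR_k$. We denote the resulting series by $U(g)$. Explicitly,
\begin{equation}\label{U}
\begin{gathered}
U(g)|_\fp=\sum_{d\in\Z^k_{\ge0}}\zeta^{|d|}\,\mu_d\,g(bq^{-d}),\\
\mu_d=\frac{q^{n|d|}}{\theta(b)}\prod_{i=1}^k\prod_{l=1}^n\frac{(\h a_l/b_i)_{d_i}}{(qa_l/b_i)_{d_i}}
\prod_{i\ne j}\frac{(qb_j/b_i)_{d_i-d_j}}{(\h b_j/b_i)_{d_i-d_j+1}} .
\end{gathered}
\end{equation}
Its value at $z=0$ is the class of $g/(\theta\delta)$, which we denote by
\begin{equation}\label{class}
[g]=\sum_\fp\frac{g(a_\fp)}{\prod_{i,j\in\fp,\ i\ne j}(a_i-\h a_j)}\,\cO_\fp .
\end{equation}

\begin{Lemma}\label{rec}
If $d'$ is obtained from $d$ by raising $d_i$ by one, then
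$$
\mu_{d'}\,\alpha_i(bq^{-d'})=\mu_d\,\beta_i(bq^{-d}).
$$
\end{Lemma}

\begin{proof}
Let $s=bq^{-d}$ and $s_i'=s_i/q$. In passing from $\mu_d$ to $\mu_{d'}$, the power of $q$ and the double product together acquire the factor $\prod_l(s_i-\h a_l)/(s_i'-a_l)$. The term $(i,j)$ of the last product acquires $(s_i'-s_j)/(s_i'-\h s_j)$, and the term $(j,i)$ acquires $(\h s_i-s_j)/(s_i-s_j)$.
\end{proof}

Define $\sA,\sB:\cR_{k-1}\to\cR_k$ by
$$
\sA g=\sum_{i=1}^k\alpha_i(s)\,g(s\setminus s_i),\qquad \sB g=\sum_{i=1}^k\beta_i(s)\,g(s\setminus s_i).
$$
These sums are symmetric and have at most simple poles along $s_i=s_j$, so they have no poles there.

\begin{Proposition}\label{kill}
For every $g\in\cR_{k-1}$ we have $U\bigl((\sA-\zeta\sB)g\bigr)=0$.
\end{Proposition}

\begin{proof}
Fix $i$. At $s=bq^{-d}$, the value $g(s\setminus s_i)$ does not depend on $d_i$, and $\alpha_i(s)=0$ if $d_i=0$. So by Lemma \ref{rec}, shifting $d_i$ by one turns the contribution of the $i$-th term of $\sA g$ to \eqref{U} into that of the $i$-th term of $\zeta\sB g$.
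\end{proof}

\section{Descendants without quantum corrections}

\subsection{Poles in $q$}
Call a nonzero element of the algebraic closure of $\cA$ \emph{special} if it is a root of some $1-\h q^ra_i/a_j$ with $r\in\Z$. Since $\h$ and the $a_i$ are independent, no root of a nonzero Laurent polynomial $1-q^ra_i/a_j$ is special. In particular, $q=1$ is not special.

\begin{Lemma}\label{bracket}
For $g\in\cR_k$, the series $\Psi U(g)$ can have poles only at $0$, $\infty$ and the special points. Its value $\langle g\rangle$ at $q=1$ satisfies
\begin{equation}\label{module}
\hat\sigma\circledast\langle g\rangle=\langle\sigma g\rangle\qquad(\sigma\in\cR_k).
\end{equation}
\end{Lemma}

\begin{proof}
Modulo a given power of $z$, the bare vertex depends only on the values of its descendant at finitely many points $y=a_\fp q^{-d}$. At these points $1/\delta$ agrees with
$$
\eta=\frac1\delta\Bigl(1-\prod_y\bigl(1-\delta/\delta(y)\bigr)\Bigr).
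$$
This is a polynomial in $\delta$. Its coefficients lie in $\cA(q)$ and have poles only at $0$, $\infty$ and the special points. Extending the vertices linearly over $\cA(q)$, we get $\Psi U(g)\equiv\hat V^{(g\eta/\theta)}$ for all $g$. Both claims now follow from \eqref{laurent} and \eqref{mult}.
\end{proof}

\begin{Definition}
An element of $\cR_k$ satisfies the {\rm wheel condition} if it vanishes at $s_1=a_l$, $s_2=\h a_l$ for every $l$. The condition is empty for $k\le1$. We denote by $\cF_k$ the space of symmetric polynomials that satisfy it and have degree at most $n-1$ in each variable.
\end{Definition}

\begin{Lemma}\label{poles}
If $g\in\cR_k$ satisfies the wheel condition, then $U(g)$ is regular at the special points. The operator $\Psi$ is regular there as well.
\end{Lemma}

\begin{proof}
Only the denominators $(\h b_j/b_i)_{d_i-d_j+1}$ in \eqref{U} can give a special pole. Pair each of them with the numerator $(\h b_j/b_i)_{d_i}$ from the double product. For $s=bq^{-d}$,
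$$
\frac{(\h b_j/b_i)_{d_i}}{(\h b_j/b_i)_{d_i-d_j+1}}=
\begin{cases}
\prod_{r=d_i-d_j+1}^{d_i-1}(1-\h q^rb_j/b_i),& d_j>0,\\
(1-\h b_j/s_i)^{-1},& d_j=0 .
\end{cases}
$$
If $d_i=d_j=0$, this does not depend on $q$. So it remains to cancel the factors $1-\h b_j/s_i$ with $d_j=0<d_i$. Substitute $s_j=b_j$ into $g$ for all $j$ with $d_j=0$. By the wheel condition, the resulting Laurent polynomial in the other variables is divisible by each of these factors. They are pairwise coprime, so it is divisible by their product.

For the second claim, note that $g=\delta\sigma$ satisfies the wheel condition for every $\sigma\in\cR_k$. Since $\cR_k$ separates the fixed points, we can choose such polynomials $g$ whose classes $[g]$ form a basis of $\cK_k$. The matrix $\mathbf U$ with columns $U(g)$ is regular at the special points, and its constant term in $z$ is invertible over $\cA$. Hence $\mathbf U^{-1}$ is regular there too. The columns of $\Psi\mathbf U$ are the Laurent polynomials $\hat V^{(\sigma/\theta)}$, and $\Psi=(\Psi\mathbf U)\mathbf U^{-1}$.
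\end{proof}

\subsection{Rigidity}

\begin{Proposition}\label{rigid}
For $f\in\cF_k$ we have $\Psi U(f)=[f]$. In particular, $\langle f\rangle=[f]$.
\end{Proposition}

\begin{proof}
By Lemmas \ref{bracket} and \ref{poles}, $\Psi U(f)$ has no poles outside $q=0,\infty$.

At $s=bq^{-d}$, the fractions in $\alpha_i$ and $\beta_i$ have finite nonzero limits as $q\to0$ and as $q\to\infty$. Hence by Lemma \ref{rec} the ratio $\mu_{d'}/\mu_d$ has the same order in both limits as
$$
\prod_{l=1}^n\frac{b_iq^{-d_i}-\h a_l}{b_iq^{-d_i-1}-a_l}.
$$
This is $O(q^n)$ at $0$ and $O(1)$ at $\infty$. So $\mu_d$ is $O(q^{n|d|})$ at $0$ and bounded at $\infty$. By the degree condition, $f(bq^{-d})$ is $O(q^{-(n-1)|d|})$ at $0$ and bounded at $\infty$.

Thus $U(f)$ equals $[f]$ at $q=0$ and is regular at $q=\infty$. By \eqref{psi} the same holds for $\Psi U(f)$. A rational function without poles is constant.
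\end{proof}

\section{Spin chain, $\fsh$ action and symmetric polynomials}\label{chain}

\subsection{Generators in the basis of fixed points}
Let $f\in\cF_k$ and $|\fp|=k-1$. Then
\begin{equation}\label{interp}
f(a_\fp,u)=\sum_{t\notin\fp}f(a_{\fp\cup t})\prod_{j\in\fp}\frac{u-\h a_j}{a_t-\h a_j}\prod_{j\notin\fp\cup t}\frac{u-a_j}{a_t-a_j},
\end{equation}
because both sides have degree less than $n$ in $u$ and agree at the $n$ points $\h a_j$ ($j\in\fp$) and $a_t$ ($t\notin\fp$). Let $\sE f\in\cF_{k-1}$ be the coefficient of $s_k^{n-1}$ in $f$.

\begin{Lemma}\label{gens}
For $f\in\cF_k$ and $g\in\cR_{k-1}$,
\begin{align*}
[\sE f]&=(-1)^{n-k}E_{-1}[f],& \bigl[f|_{s_k=0}\bigr]&=(-\h)^{k-1}a_1\cdots a_n\,E_0[f],\\
[\sA g]&=0,& [\sB g]&=(-1)^{n-k}(1-\h)\,\h^{(n-1)/2}F_0[g].
\end{align*}
\end{Lemma}

\begin{proof}
Adding $t$ to $\fp$ multiplies the denominator in \eqref{class} by $\rho=\prod_{j\in\fp}(a_t-\h a_j)(a_j-\h a_t)$. The first line follows by taking the top and constant coefficients of \eqref{interp} and comparing with \eqref{action}. Every $\alpha_i$ vanishes at every fixed point, so $[\sA g]=0$. Finally,
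$$
\frac{\beta_k(a_\fp,a_t)}{\rho}=\frac{\prod_{j\notin\fp}(a_t-\h a_j)}{\prod_{j\in\fp}(a_j-a_t)}
=(1-\h)(-\h)^{n-k}\,a_t\,\frac{\prod_{j\notin\fp\cup t}(a_j-\h^{-1}a_t)}{\prod_{j\in\fp}(a_j-a_t)},
$$
which is the stated multiple of the coefficient of $\cO_{\fp\cup t}$ in $F_0\cO_\fp$.
\end{proof}

\subsection{Bethe covectors}
The module $\C^2(a)$ has a basis $\nu_0,\nu_1$ in which $K=\mathrm{diag}(\h^{1/2},\h^{-1/2})$, $E_r=a^{-r}e$ and $F_r=a^{-r}e^*$. Here $e$ is the matrix unit taking $\nu_1$ to $\nu_0$, and $e^*$ is its transpose. Let $v_\fp\in\cH_k$ be the basis vector with $\nu_1$ in the positions $\fp$. The monodromy matrix is $(T_{ij}(u))_{i,j=0,1}=L_1(u)\cdots L_n(u)$, where the entries of
$$
L_l(u)=\begin{pmatrix}
\mathrm{diag}\bigl(u-\h a_l,\ \h^{1/2}(u-a_l)\bigr)&(1-\h)\,u\,e^*\\[2pt]
(1-\h)\,a_l\,e&\mathrm{diag}\bigl(\h^{1/2}(u-a_l),\ u-\h a_l\bigr)
\end{pmatrix}
$$
act in the $l$-th factor. The transfer matrix is $T_{11}(u)+(-1)^nz\,T_{00}(u)$. For $v\in\cH_k$ define a polynomial $f_v$ by
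$$
T_{10}(s_1)\cdots T_{10}(s_k)\,v=f_v(s)\,v_\emptyset .
$$

We use two textbook facts of the algebraic Bethe ansatz \cite[Chapter VII]{KBI}. First, with $\mathrm{Sym}$ denoting the sum over all permutations of the $s_i$,
\begin{equation}\label{weight}
f_{v_\fp}=\mathrm{Sym}\Biggl[\,\prod_{i=1}^k\Bigl((1-\h)a_{p_i}\prod_{l<p_i}\h^{1/2}(s_i-a_l)\prod_{l>p_i}(s_i-\h a_l)\Bigr)
\prod_{i<j}\frac{s_j-\h s_i}{\h^{1/2}(s_j-s_i)}\Biggr].
\end{equation}
Second, suppose $s$ solves \eqref{bethe} and has distinct nonzero entries. Then the transfer matrix multiplies both the covector $v\mapsto f_v(s)$ and the Bethe vector $T_{01}(s_1)\cdots T_{01}(s_k)v_\emptyset$ by
\begin{equation}\label{TQ}
\h^{(n-k)/2}\Bigl(\prod_l(u-a_l)\prod_i\frac{u-\h s_i}{u-s_i}+\zeta\prod_l(u-\h a_l)\prod_i\frac{\h u-s_i}{u-s_i}\Bigr).
\end{equation}

\begin{Proposition}\label{iso}
The maps $v\mapsto f_v$ and $f\mapsto[f]$ are isomorphisms $\cH_k\to\cF_k\to\cK_k$. After rescaling by a constant on each $\cH_k$, their composition is an isomorphism of $\fsh$-modules.
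\end{Proposition}

\begin{proof}
The operator $T_{10}(u)$ has degree less than $n$. The term displayed in \eqref{weight} vanishes at $s_i=a_l$ unless $p_i\le l$, and at $s_j=\h a_l$ unless $l\le p_j$. If both inequalities hold and $i\ne j$, then $i<j$ and the factor $s_j-\h s_i$ vanishes. Hence $f_v\in\cF_k$.

The first of these observations also shows that $f_{v_\fp}(a_\fq)=0$ unless $\fq=\fp$ or $\fq$ has a larger sum of elements than $\fp$. For $\fq=\fp$ exactly one term is nonzero. So the composition $\cH_k\to\cK_k$ is triangular and invertible. By \eqref{interp} and induction on $k$, an element of $\cF_k$ that vanishes at all fixed points is zero. Hence both maps are isomorphisms.

With the standard coproduct for the Chevalley generators $E_{-1}$, $F_0K$ and $F_1$, $K^{-1}E_0$, we have on $\cH$
$$
E_{-1}=\sum_lK^{\otimes(l-1)}\otimes a_le\otimes1^{\otimes(n-l)},\qquad
E_0=\sum_lK^{\otimes(l-1)}\otimes e\otimes(K^2)^{\otimes(n-l)} .
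$$
Only products with one off-diagonal entry of the $L_l$ contribute to the top and constant coefficients of $T_{10}(u)$. On $\cH_k$ these coefficients are therefore
$$
(1-\h)\h^{(k-1)/2}E_{-1}\qquad\text{and}\qquad(-1)^{n-1}(1-\h)\h^{3(k-1)/2}a_1\cdots a_n\,E_0 .
$$
By Lemma \ref{gens}, $E_r[f_v]=(-1)^{n-k}(1-\h)\h^{(k-1)/2}[f_{E_rv}]$ for both $r=-1$ and $r=0$. So after rescaling, our map intertwines $K$, $E_{-1}$ and $E_0$. It then intertwines $F_1$ and $F_0$, because in a finite-dimensional $\mathcal U_\h(\mathfrak{sl}_2)$-module $F$ is determined by $E$ and $K$. Indeed, the difference of two choices of $F$ would be a highest weight vector of negative weight in the module of endomorphisms.
\end{proof}

The covectors $v\mapsto f_v(s_\fp(z))$ form a basis of the dual of $\cH_k[[z]]$, since they do so at $z=0$. Their eigenvalues \eqref{TQ} are distinct already at $z=0$. The dual basis thus consists of the Bethe vectors, up to normalization, and the Baxter operator is characterized by
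\begin{equation}\label{Qdef}
f_{\mathrm Q(x)v}(s_\fp(z))=(\Lambda_xf_v)(s_\fp(z))\qquad\text{for all }v\text{ and }\fp .
\end{equation}

\smallskip
\noindent\textbf{Remark.} Up to monomial factors, the polynomials \eqref{weight} are the weight functions that represent $K$-theoretic stable envelopes \cite{RTV}. So our isomorphism is the stable envelope map, as in \cite{PSZ}. Its normalization is the symmetric one: $[f_{v_\fp}]|_\fp$ equals $\prod_{i\in\fp,\,j\notin\fp}(w_{ij}^{1/2}-w_{ij}^{-1/2})$ times a constant depending only on $k$, where $w_{ij}=a_i/a_j$ for $j<i$ and $w_{ij}=a_i/(\h a_j)$ for $j>i$. We do not use this description.

\section{The $Q$-operator as a projection}

\subsection{Reduction modulo the Bethe equations}
Let $\cF_k^+$ be defined like $\cF_k$, but with degree at most $n$ in each variable. Let $\sD:\cF_k^+\to\cF_{k-1}^+$ extract the coefficient of $s_k^n$, with $\sD=0$ on $\cF_0^+$. The kernel of $\sD$ is $\cF_k$.

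The operators $\sA$ and $\sB$ map $\cF_{k-1}^+$ to $\cF_k^+$. The degree bound is clear. At $s_1=a_l$, $s_2=\h a_l$ the functions $\alpha_1,\alpha_2,\beta_1,\beta_2$ all vanish, and the terms with $i\ge3$ vanish by the wheel condition for $g$. Letting the last variable tend to infinity in the definition of $\sA$ and $\sB$, we find
\begin{equation}\label{osc}
\sD\sA=\h\,\sA\sD+1,\qquad \sD\sB=\sB\sD+\h^r\qquad\text{on }\cF_r^+ .
\end{equation}

\begin{Proposition}\label{proj}
Put $\sR_j=\h^j\sA-\zeta\sB$ and
$$
\Pi=\sum_{m=0}^k\gamma_m\,\sR_0\sR_1\cdots\sR_{m-1}\,\sD^m,\qquad
\gamma_m=\frac{(-1)^m}{(m)_\h!\,\prod_{i=1}^m(1-\zeta\h^{k-i})}.
$$
For every $g\in\cF_k^+$, the element $\Pi g$ lies in $\cF_k[[z]]$, and $g-\Pi g$ lies in the image of $\sA-\zeta\sB$.
\end{Proposition}

\begin{proof}
The second claim holds because every term with $m\ge1$ begins with $\sR_0=\sA-\zeta\sB$.

By \eqref{osc}, $\sD\sR_j=\sR_{j+1}\sD+\h^j-\zeta\h^{k-1-j}$ on $\cF^+_{k-1-j}$. The sum of these constants over $0\le j<m$ is $(m)_\h(1-\zeta\h^{k-m})=-\gamma_{m-1}/\gamma_m$. So for $m\ge1$, moving $\sD$ to the right gives
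$$
\sD\cdot\gamma_m\,\sR_0\cdots\sR_{m-1}\sD^m=\gamma_m\,\sR_1\cdots\sR_m\sD^{m+1}-\gamma_{m-1}\,\sR_1\cdots\sR_{m-1}\sD^m .
$$
The term $m=0$ contributes $\sD$, and the sum telescopes to $\sD\Pi=\gamma_k\sR_1\cdots\sR_k\sD^{k+1}=0$.
\end{proof}

\subsection{Proofs of the main theorems}
For $f\in\cF_k$, the coefficients of $\Lambda_xf$ at the powers of $x$ lie in $\cF_k^+$. Put $\sQ f=\Pi(\Lambda_xf)$. By Proposition \ref{proj}, the coefficients of $\sQ f$ lie in $\cF_k[[z]]$, and
\begin{equation}\label{key}
\Lambda_xf=\sQ f+(\sA-\zeta\sB)g
\end{equation}
for some $g$.

\begin{proof}[Proof of Theorem \ref{baxter}]
Apply $\langle\,\cdot\,\rangle$ to \eqref{key}. By \eqref{module} and Propositions \ref{kill} and \ref{rigid},
\begin{equation}\label{geom}
\hat\Lambda_x\circledast[f]=\hat\Lambda_x\circledast\langle f\rangle=\langle\Lambda_xf\rangle=\langle\sQ f\rangle=[\sQ f].
\end{equation}
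Next, evaluate \eqref{key} at $s_\fp(z)$. The last term vanishes because $\alpha_i=\zeta\beta_i$ there, so \eqref{Qdef} gives $\sQ f_v=f_{\mathrm Q(x)v}$. Hence $\hat\Lambda_x\circledast[f_v]=[f_{\mathrm Q(x)v}]$. Both operators preserve $k$, so the rescaling in Proposition \ref{iso} has no effect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
The classes $\langle f\rangle=[f]$, $f\in\cF_k$, span $\cK_k$. By \eqref{module}, the map $\tau\mapsto\hat\tau\circledast$ is therefore a unital ring homomorphism. By Theorem \ref{baxter}, the images of the Bethe vectors are eigenvectors with the stated eigenvalues for $\tau=\Lambda^l\tb$. These elements and $(\Lambda^k\tb)^{-1}$ generate $\cR_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
For $f\in\cF_k$ we have $\sD(\Lambda_xf)=x\Lambda_x\sE f$, and hence $\sD^m(\Lambda_xf)=x^m\Lambda_x\sE^mf$. Substitute this into $\Pi$ and pass to classes by Lemma \ref{gens}. Each $\sR_j$ acts on classes as $-\zeta\sB$, and the signs coming from $\sB$ and $\sE$ cancel in pairs. So \eqref{geom} becomes
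$$
\hat\Lambda_x\circledast[f]=\sum_{m=0}^k\frac{\bigl(\zeta(1-\h)\h^{(n-1)/2}\bigr)^m}{(m)_\h!\,\prod_{i=1}^m(1-\zeta\h^{k-i})}\ x^mF_0^m\,\Lambda_x\,E_{-1}^m[f].
$$
On $\cK_k$ we have $K=\h^{n/2-k}$ and
$$
\frac{\zeta}{1-\zeta\h^{k-i}}=\frac{-\h^{i-k}}{1-(-1)^nz^{-1}\h^iK}.
$$
The $m$-th coefficient is therefore $c_m(z)$. Comparing the coefficients of $x^l$ finishes the proof.
\end{proof}

\noindent\textbf{Remark.} The quantum difference equation, which is an input in \cite{PSZ}, is a consequence here. By \eqref{U}, $U(s_1\cdots s_kf)(z)=\cO(1)\,U(f)(z/q)$. Together with \eqref{key} and Propositions \ref{kill} and \ref{rigid}, this gives $\Psi(z)\,\cO(1)=\mathbf M(z)\,\Psi(z/q)$, where $\mathbf M(z)=\widehat{\cO(1)}(z)\circledast$ is given by Theorem \ref{univ}.

\begin{thebibliography}{FJMM}

\bibitem[AO]{AO} M.~Aganagic, A.~Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. \textbf{17} (2017), 565--600; arXiv:1704.08746.

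\bibitem[BLZ]{BLZ} V.~Bazhanov, S.~Lukyanov, A.~Zamolodchikov, \emph{Integrable structure of conformal field theory III. The Yang--Baxter relation}, Comm. Math. Phys. \textbf{200} (1999), 297--324.

\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim, D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002), 74--127.

\bibitem[FJMM]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin, \emph{Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A \textbf{48} (2015), 244001; arXiv:1502.07194.

\bibitem[FH]{FH} E.~Frenkel, D.~Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015), 2407--2460.

\bibitem[KBI]{KBI} V.~Korepin, N.~Bogoliubov, A.~Izergin, \emph{Quantum inverse scattering method and correlation functions}, Cambridge University Press, 1993.

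\bibitem[Nak]{Nak} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238.

\bibitem[NS]{NS} N.~Nekrasov, S.~Shatashvili, \emph{Supersymmetric vacua and Bethe ansatz}, Nuclear Phys. B Proc. Suppl. \textbf{192--193} (2009), 91--112.

\bibitem[Ok]{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017; arXiv:1512.07363.

\bibitem[OS]{OS} A.~Okounkov, A.~Smirnov, \emph{Quantum difference equation for Nakajima varieties}, Invent. Math. \textbf{229} (2022), 1203--1299; arXiv:1602.09007.

\bibitem[PSZ]{PSZ} P.~Pushkar, A.~Smirnov, A.~Zeitlin, \emph{Baxter $Q$-operator from quantum $K$-theory}, Adv. Math. \textbf{360} (2020), 106919; arXiv:1612.08723.

\bibitem[RTV]{RTV} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, \emph{Trigonometric weight functions as $K$-theoretic stable envelope maps for the cotangent bundle of a flag variety}, J. Geom. Phys. \textbf{94} (2015), 81--119; arXiv:1411.0478.

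\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, \emph{Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups}, Ast\'erisque \textbf{246} (1997).

\bibitem[Vas]{Vas} E.~Vasserot, \emph{Affine quantum groups and equivariant $K$-theory}, Transform. Groups \textbf{3} (1998), 269--299.

\bibitem[Zh]{Zh} Z.~Zhou, \emph{Virtual Coulomb branch and vertex functions}, arXiv:2107.06135.

\end{thebibliography}

\end{document}
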